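# A sharp exponential remainder in the critical Hardy inequality on the half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sano and Takahashi proved a critical Hardy inequality on the half-space $\mathbb R^N_+$. We add to it a remainder of Moser type, which measures the distance to the multiples of the virtual extremal. We find the best exponent in every dimension and prove the inequality at that exponent, with no symmetry assumption. For $N\ge3$ the best exponents for nonnegative and for sign-changing functions are different, and both are smaller than Moser's. As a corollary, the best exponent in the Leray–Trudinger inequality is $(N-1)(2|\mathbb S^{N-1}|)^{1/(N-1)}$, endpoint included.

## 1. Introduction and results

Throughout, $N\ge2$, $N'=N/(N-1)$ and $\gamma=(N-1)/N$. The area of $\mathbb S=\mathbb S^{N-1}$ is $\omega$, and $\alpha_N=N\omega^{1/(N-1)}$ is Moser's exponent. Write $z=(x,y)\in\mathbb R^N_+$ and $e_N=(0,1)$, and put

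$$t(z)=\log\frac{|z+e_N|}{|z-e_N|},\qquad\text{so that}\qquad |\nabla t|=\frac{2}{|z+e_N|\,|z-e_N|}=\frac{\sinh t}{y}.\tag{1}$$

The main theorem of Sano and Takahashi [ST, Theorem 1.1] says that

$$D(u):=\int_{\mathbb R^N_+}|\nabla u|^N dz-\gamma^N\int_{\mathbb R^N_+}\frac{|\nabla t|^N}{t^N}|u|^N dz\ \ge0\qquad\text{for }u\in\mathcal W:=\dot W^{1,N}_0(\mathbb R^N_+),\tag{2}$$

and that $\gamma^N$ is optimal and not attained. The *virtual extremal* is $\Phi=t^\gamma\notin\mathcal W$.

### Previous results

Inequality (2) is conformally equivalent to the inequality on the ball studied in [II], for which a remainder identity is given in [IIO]. Its weight is optimal in the sense of Devyver and Pinchover [DP]. In particular, the weight cannot be increased, and there are $u_n\to\Phi$ locally with $D(u_n)\to0$. A remainder must therefore be taken modulo multiples of $\Phi$.

Three kinds of exponential improvement are known for related inequalities.

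**A smaller potential.** For the potential $\gamma^Ny^{-N}$, which has no interior singularity, Moser's inequality survives with exponent $\alpha_N$. In the ball model, see [WY, LY] for $N=2$ and [Ng] for all $N$.

**Stability on bounded domains.** Cianchi and Ferone [CF], and recently Sahu [Sa], bound the critical Hardy deficit from below by a power of an exponential distance to virtual extremals. That distance is normalized by a norm of $u$, the constant in the exponential is unspecified, and the Hardy weight is not singular at the boundary.

**The Leray–Trudinger inequality.** Let $\Omega\ni0$ be a bounded domain in $\mathbb R^N$ and $R_\Omega=\sup_\Omega|\xi|$. Put

$$X_1=\Big(1+\log\frac{R_\Omega}{|\xi|}\Big)^{-1},\qquad X_2=(1-\log X_1)^{-1},\qquad I(u)=\int_\Omega|\nabla u|^N-\gamma^N\int_\Omega\frac{|u|^NX_1^N}{|\xi|^N}.$$

Improving on [PS] and [MT], di Blasio, Pisante and Psaradakis [BPP1] proved that

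$$\sup_{u\in W_0^{1,N}(\Omega),\ I(u)\le1}\ \int_\Omega\exp\Big(\alpha\big(|u|X_2^{1/N}\big)^{N'}\Big)d\xi<\infty\tag{3}$$

for all sufficiently small $\alpha>0$. The power $1/N$ is optimal. For radial functions they obtained an explicit range, which is $\alpha<4\pi$ when $N=2$, and they asked whether $\alpha=4\pi$ is allowed [BPP1, Remark 3.4]. Their recent anisotropic extension [BPP2] also has an unspecified exponent.

### New results

Let $dV=y^{-N}dz$ be the hyperbolic volume, and put

$$L=1+\log^+t,\qquad E(r)=\sum_{j\ge N}\frac{r^j}{j!},\qquad J_\alpha(f)=\int_{\mathbb R^N_+}E\Big(\frac{\alpha|f|^{N'}}{L^{1/(N-1)}}\Big)dV .$$

Define

$$\beta_N=(N-1)\big(2^{3-N}\omega\big)^{\frac1{N-1}},\qquad \beta_N^+=(N-1)(2\omega)^{\frac1{N-1}}.$$

Then $\beta_2=\beta_2^+=4\pi$. For $N\ge3$ we have $\beta_N<\beta_N^+<\alpha_N$, because $2\gamma^{N-1}<1$.

**Theorem 1.** There is $K=K(N)$ such that the following hold for every $u\in\mathcal W$ with $D(u)\le1$.

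- **(a)** There is $a\in\mathbb R$ with $J_{\beta_N}(u-a\Phi)\le K$.
- **(b)** If $u\ge0$, there is $a\ge0$ with $J_{\beta_N^+}(u-a\Phi)\le K$.
- **(c)** If $u=0$ on $\{t<1\}$, then $J_{\beta_N^+}(u)\le K$.

Each statement is false, for every $K$, if its exponent is increased. Each is false for every positive exponent if $L$ is replaced by a positive continuous function of $t$ that is $o(\log t)$ as $t\to\infty$. Statements (a) and (b) are false if the term $j=N-1$ is added to $E$.

In terms of the Luxemburg norm $\|f\|_*=\inf\{\lambda>0:J_1(f/\lambda)\le K\}$, part (a) is the following improvement of (2), valid for all $u\in\mathcal W$:

$$\boxed{\ \int_{\mathbb R^N_+}|\nabla u|^N\ \ge\ \gamma^N\int_{\mathbb R^N_+}\frac{|\nabla t|^N}{t^N}|u|^N+2^{3-N}(N-1)^{N-1}\omega\,\inf_{a\in\mathbb R}\|u-a\Phi\|_*^N.\ }$$

For $u\ge0$, the factor $2^{3-N}$ improves to $2$. No larger coefficient is possible in either case, however large $K$ is taken. As in Moser's theorem, we do not determine the least $K$.

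**Corollary 2.** For every $N\ge2$ and every bounded domain $\Omega\ni0$, inequality (3) holds if and only if $\alpha\le\beta_N^+$. In that case the supremum is at most $C(N)R_\Omega^N$.

This answers the question in [BPP1] affirmatively, without radial symmetry. To my knowledge, the best exponent in (3) was not previously known in any dimension.

### Method and tools

The substitutions $v=u/\Phi$ and $|v|^{N/2}$, and the separation of the spherical mean, appear in [BPP1]. For ground state representations see [FS]. To reach the sharp exponent, we estimate $v$ along rays with no loss in the leading constant and choose $a$ so as to absorb the lower-order error. We then charge the mean and the oscillation of $v$ to disjoint parts of the deficit.

We use three classical results. Here $Q$ is a ball in $\mathbb R^N$.

- **Trudinger [Tr].** If $U=Q$ or $U=(0,1)\times\mathbb S$, there are $c,C>0$ with $\int_U\exp(c|g|^{N'})\le C$ whenever $\|g\|_{W^{1,N}(U)}\le1$.
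- **Moser [Mo].** If $g\in W_0^{1,N}(Q)$ and $\|\nabla g\|_N\le1$, then $\int_Q\exp(\alpha_N|g|^{N'})\le C|Q|$.
- **Adams [Ad, Theorem 2].** Let $\mathcal IG(\xi)=\omega^{-1}\int_Q|\xi-\xi'|^{1-N}G(\xi')\,d\xi'$. If $\|G\|_{L^N(Q)}\le1$, then $\int_Q\exp(\alpha_N|\mathcal IG|^{N'})\le C|Q|$.

Constants $c,C>0$ depend only on $N$ unless stated otherwise. The mean over a set $U$ is written $\langle\cdot\rangle_U$.

## 2. The deficit as a measure

The Cayley map $\mathcal M(z)=(2x,1-|z|^2)/|z+e_N|^2$ sends $\mathbb R^N_+$ conformally onto the unit ball, and $|\mathcal M(z)|=e^{-t}$. Writing $\mathcal M(z)=e^{-t}\theta$ identifies $\mathbb R^N_+\setminus\{e_N\}$ conformally with the cylinder $\mathcal C=(0,\infty)\times\mathbb S$. By (1),

$$D(u)=\int_{\mathcal C}\Big(|\nabla u|^N-\gamma^N\frac{|u|^N}{t^N}\Big)dt\,d\theta,\qquad dV=\frac{dt\,d\theta}{\sinh^Nt}.$$

Points have zero $N$-capacity, so $C_c^\infty(\mathcal C)$ is dense in $\mathcal W$.

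For vectors or scalars $A,B$, put

$$H(A,B)=|A+B|^N-|A|^N-N|A|^{N-2}A\cdot B.$$

By Taylor's formula, $H(A,B)$ is comparable to $|B|^2\int_0^1(1-\tau)|A+\tau B|^{N-2}d\tau$. This integral is continuous and positive on $\{|A|+|B|=1\}$. Hence

$$c(|A|+|B|)^{N-2}|B|^2\le H(A,B)\le C(|A|+|B|)^{N-2}|B|^2.\tag{4}$$

For $u\in\mathcal W$, set

$$v=u/\Phi,\qquad \mu(U)=\int_UH(v\nabla\Phi,\Phi\nabla v).$$

The measure $\mu$ is nonnegative. Since $H$ is homogeneous of degree $N$, it can be computed in any conformal coordinates. On the cylinder its density is

$$|\nabla u|^N-\gamma^Nt^{-N}|u|^N-\gamma^{N-1}\partial_t|v|^N.$$

Thus

$$\mu(\mathcal C)=D(u)\tag{5}$$

for $u\in C_c^\infty(\mathcal C)$. By (2), the maps $u\mapsto v\nabla\Phi$ and $u\mapsto\Phi\nabla v$ are continuous from $\mathcal W$ to $L^N$, so (5) holds on $\mathcal W$. By (4),

$$\int_Ut^{N-1}|\nabla v|^Ndt\,d\theta\le C\mu(U).\tag{6}$$

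For real $p,r$, define

$$h(p,r)=\frac{H(\gamma p,r)}{2\gamma^{N-1}}=\frac{N^2}{2}r^2\int_0^1(1-\tau)\Big|p+\frac{\tau r}{\gamma}\Big|^{N-2}d\tau.\tag{7}$$

Put $s=\log t$ and $\kappa=2\gamma^{N-1}\omega$. Dropping the angular part of $\nabla u$ gives, for $0<k\le\infty$,

$$\mu(\{t<k\})\ge\kappa\Big\langle\int_{-\infty}^{\log k}h(v,\partial_sv)\,ds\Big\rangle_{\mathbb S},\tag{8}$$

with equality if $v$ does not depend on $\theta$.

To treat the three parts of Theorem 1 together, set

$$\Lambda=\begin{cases}2^{1-2/N}&\text{in case (a)},\\ 1&\text{in cases (b) and (c)},\end{cases}\qquad \beta=N\Big(\frac{\kappa}{\Lambda^N}\Big)^{\frac1{N-1}}.\tag{9}$$

Then $\beta=\beta_N$ in case (a), and $\beta=\beta_N^+$ in cases (b) and (c). Finally, let

$$Z=(2/3,1)\times\mathbb S,\qquad m=m(u)=\langle v\rangle_Z,$$

where the mean is taken with respect to $dt\,d\theta$.

## 3. The choice of the multiple $a$

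Let $\psi(p)=|p|^{N/2}\operatorname{sgn}p$. We use two elementary facts:

$$c|r|(|p|+|r|)^{\frac N2-1}\le|\psi(p+r)-\psi(p)|\le C|r|(|p|+|r|)^{\frac N2-1},\tag{10}$$

$$|p-p'|\le2^{1-2/N}|\psi(p)-\psi(p')|^{2/N}.\tag{11}$$

The factor $2^{1-2/N}$ in (11) can be replaced by $1$ when $pp'\ge0$. This is the source of the two different exponents.

**Lemma 3.** Let $w$ be absolutely continuous on $[s_0,s_1]$. Suppose $s_1-s_0\le\ell$ and $\int_{s_0}^{s_1}h(w,w')\,ds\le\varepsilon$. Then

$$|w(s_1)|\le|w(s_0)|+(\varepsilon\ell)^{1/N},\qquad |\psi(w(s_1))-\psi(w(s_0))|\le\sqrt{\varepsilon\ell}+C\sqrt\varepsilon .$$

*Proof.* We may assume $\varepsilon>0$. Put $W=\psi(w)$ and $h=h(w,w')$, so that $W'^2=\frac{N^2}4|w|^{N-2}w'^2$.

Where $ww'\ge0$, (7) gives $|W'|\le\sqrt h$. Hence $|W|'\le\sqrt h$ almost everywhere, and $|W(s_1)|\le|W(s_0)|+\sqrt{\varepsilon\ell}$. Raising this to the power $2/N\le1$ proves the first estimate.

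By (4), we always have $|W'|\le C\sqrt h$. Where $w\neq0$ and $|w'|\le\gamma|w|/2$, (7) gives

$$|W'|\le\sqrt h\,(1+C|w'/w|).$$

After enlarging $C$, this holds wherever $w\ne0$. Since $|w'/w|=\frac2N|W'/W|\le C\sqrt h/|W|$, we obtain

$$|W'|\le\sqrt h+Ch/|W|.$$

Therefore $\widetilde W=(|W|-\sqrt\varepsilon)_+\operatorname{sgn}W$ satisfies $|\widetilde W'|\le\sqrt h+Ch/\sqrt\varepsilon$. Integrating, and using $|W-\widetilde W|\le\sqrt\varepsilon$, proves the second estimate. ∎

For integers $k\ge1$, put

$$b_k=\langle v(k,\cdot)\rangle_{\mathbb S},\qquad d_k=\mu(\{t<k\}),\qquad \ell_k=\tfrac12+\log k,\qquad R_k=(d_k\ell_k/\kappa)^{1/N}.$$

Here $v(k,\cdot)$ is the trace of $v$ on $\{t=k\}$.

**Lemma 4.** There is $C_0=C_0(N)$ with the following property. In each case of Theorem 1 there is a number $a$ such that $|a-m|\le C_0$ and

$$|b_k-a|\le\max\{\Lambda R_k,\,C_0\}\qquad\text{for all }k\ge1.\tag{12}$$

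Moreover, $a\ge0$ in case (b), $a=0$ in case (c), and $a=m$ if $N=2$.

*Proof.* Apply Lemma 3 to $v$ on almost every ray $\theta=\text{const}$, between $s=\log\tau$ and $s=\log k$, where $2/3<\tau<1$. This interval has length at most $\ell_k$. Average over $(\tau,\theta)\in Z$, using (8) and Jensen's inequality. We get

$$|b_k|\le\langle|v|\rangle_Z+R_k,\tag{13}$$

$$\big|\langle\psi(v(k,\cdot))\rangle_{\mathbb S}-\langle\psi(v)\rangle_Z\big|\le R_k^{N/2}+C.\tag{14}$$

In case (c), (13) proves the lemma with $a=m=0$. If $N=2$, then $h(p,r)=r^2$, and Cauchy–Schwarz gives $|b_k-m|\le R_k$. It remains to treat cases (a) and (b) for $N\ge3$. Replacing $u$ by $-u$ in case (a) if necessary, we assume $m\ge0$.

*Step 1: passing from means of $\psi(v)$ to means of $v$.* Suppose that $p$ is a constant and $\|g-p\|_{L^N}\le C$ on a probability space. We claim that

$$|\psi^{-1}(\langle\psi(g)\rangle)-p|\le C'.\tag{15}$$

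The upper bound in (10) gives $|\langle\psi(g)\rangle-\psi(p)|\le C(1+|p|)^{N/2-1}$. If $r=\psi^{-1}(\langle\psi(g)\rangle)-p$ satisfies $|r|\ge1$, the lower bound in (10) shows that the same quantity is at least $c|r|(1+|p|)^{N/2-1}$. This proves (15).

By (6), the Poincaré inequality, and the trace inequality on $(k,k+1)\times\mathbb S$,

$$\|v-m\|_{L^N(Z)}+\|v(k,\cdot)-b_k\|_{L^N(\mathbb S)}\le C.$$

Put $m'=\psi^{-1}(\langle\psi(v)\rangle_Z)$. Define $b_k'$ by letting $\psi(b_k')$ be the point of the interval $[\psi(m')-R_k^{N/2},\,\psi(m')+R_k^{N/2}]$ nearest to $\langle\psi(v(k,\cdot))\rangle_{\mathbb S}$. By (14), (15) and (11), there is $C_1=C_1(N)$ with

$$\langle|v-m|\rangle_Z\le C_1,\quad |m'-m|\le C_1,\quad |b_k'-b_k|\le C_1,\quad |\psi(b_k')-\psi(m')|\le R_k^{N/2}.\tag{16}$$

In case (b), both $m'$ and $b_k'$ are nonnegative. Set $\nu=2-2^{2/N}\in(0,1)$ and $M=4C_1/\nu$.

*Step 2: the case $m\le M+C_1$.* Take $a=m$. In case (b), (13) and $b_k\ge0$ give $-m\le b_k-a\le R_k$. In case (a), (13) gives $|b_k-a|\le R_k+2m+C_1$, and $\Lambda>1$. In both cases (12) follows.

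*Step 3: the case $m>M+C_1$.* Take $a=m-2C_1>0$. By (16) and (11),

$$a-b_k\le m'-b_k'\le\Lambda R_k.$$

For the other direction, note that $m'\ge M$. By (16),

$$b_k'\le\big((m')^{N/2}+R_k^{N/2}\big)^{2/N}\le m'+R_k-\nu\min\{m',R_k\}.$$

The last step is the triangle inequality in $\ell^{N/2}$, after splitting off $\min\{m',R_k\}\,(1,1)$ from the vector $(m',R_k)$. Hence

$$b_k-a\le b_k'-m'+4C_1\le R_k-\nu\min\{M,R_k\}+4C_1.$$

The right side equals $R_k$ if $R_k\ge M$, and is at most $M+4C_1$ otherwise. ∎

From now until the end of Section 5, $D(u)\le1$, the number $a$ is given by Lemma 4, and

$$f=u-a\Phi=t^\gamma(v-a).$$

## 4. The estimate near the pole

**Proposition 5.** There is an integer $T=T(N)\ge1$ such that

$$\int_{\{t>T\}}\exp\Big(\frac{\beta|f|^{N'}}{L^{1/(N-1)}}\Big)dV\le C.$$

*Proof.* Let $Z_k=(k,k+1)\times\mathbb S$ and $\varepsilon_k=\mu(Z_k)$. By (5), $d_k+\varepsilon_k\le1$. On $Z_k$, put

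$$g_k=(k+1)^\gamma\varepsilon_k^{-1/N}(v-b_k).$$

If $\varepsilon_k=0$, then $v=b_k$ on $Z_k$, and we put $g_k=0$.

By (6), $\|\nabla g_k\|_{L^N(Z_k)}\le C$. The trace of $g_k$ on $\{t=k\}$ has mean zero. The inequalities of Poincaré and Trudinger therefore give $c_0>0$, independent of $k$, with

$$\int_{Z_k}\exp(c_0|g_k|^{N'})\,dt\,d\theta\le C.\tag{17}$$

If $|b_k-a|\le\Lambda R_k$, then on $Z_k$

$$|f|\le d_k^{1/N}\,t^\gamma\Big(\frac{\Lambda^N\ell_k}{\kappa}\Big)^{1/N}+\varepsilon_k^{1/N}|g_k|.$$

Hölder's inequality for this two-term sum, together with $d_k+\varepsilon_k\le1$ and (9), yields

$$\beta|f|^{N'}\le Nt\,\ell_k^{1/(N-1)}+\beta|g_k|^{N'}.$$

Otherwise $|b_k-a|\le C_0$ by (12), and then $\beta|f|^{N'}\le Ct+2\beta|g_k|^{N'}$.

On $Z_k$ we have $L\ge1+\log k=\ell_k+\frac12$, so

$$\Big(\frac{\ell_k}{L}\Big)^{\frac1{N-1}}\le1-\frac1{2(N-1)(1+\log k)}.$$

Choose $T$ so large that $C\le N\ell_T^{1/(N-1)}$ and $2\beta\le c_0\ell_T^{1/(N-1)}$. For $k\ge T$, both alternatives give

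$$\frac{\beta|f|^{N'}}{L^{1/(N-1)}}\le Nt-\frac{k}{2(1+\log k)}+c_0|g_k|^{N'}\qquad\text{on }Z_k.$$

For $t\ge1$ we have $dV\le Ce^{-Nt}dt\,d\theta$. By (17), the integral in the statement is at most

$$C\sum_{k\ge T}\exp\Big(-\frac{k}{2(1+\log k)}\Big)<\infty.\qquad∎$$

## 5. The estimate away from the pole

The region $\{t\le T\}$ has infinite hyperbolic volume. We first control a power of $f$ on it.

**Lemma 6.** Let $T_1\ge1$ and $N<q<\infty$. For every $u\in\mathcal W$,

$$\int_{\{t<T_1\}}|u-m(u)\Phi|^q\,dV\le C(N,q,T_1)\,D(u)^{q/N}.$$

Also, $\int_{\{t<T_1\}}\Phi^q\,dV<\infty$.

*Proof.* The last assertion holds because $dV\le t^{-N}dt\,d\theta$ and $q\gamma-N>-1$. For the first, density and Fatou's lemma allow us to assume $u\in C_c^\infty(\mathcal C)$. Constants may depend on $q$ and $T_1$.

We need a weighted Sobolev inequality of Maz'ya type, and include its proof. If $g(\xi,t)$ is smooth on $\mathbb R^{N-1}\times(0,\infty)$ and has bounded support, then

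$$\Big(\iint t^{q\gamma-N}|g|^q\Big)^{1/q}\le C\Big(\iint t^{N-1}|\nabla g|^N\Big)^{1/N}.\tag{18}$$

Integrate $\nabla g$ along the rays from $(\xi,t)$ with directions $(\eta,1)$, and average over $|\eta|<1$. This gives

$$|g(\xi,t)|\le\sqrt2\int_t^\infty\big\langle|\nabla g(\cdot,\tau)|\big\rangle_{\{|\xi'-\xi|<\tau-t\}}\,d\tau.$$

Put $\sigma=(N-1)(\frac1N-\frac1q)$, $F(t)=t^\sigma\|g(\cdot,t)\|_q$ and $G(t)=t\|\nabla g(\cdot,t)\|_N$. Young's convolution inequality in $\mathbb R^{N-1}$ gives

$$F(t)\le C\int_t^\infty\Big(\frac\tau t-1\Big)^{-\sigma}G(\tau)\frac{d\tau}\tau.$$

Let $1/r=\gamma+1/q$. Since $0<\sigma r<1$, the kernel $(\rho-1)^{-\sigma}$ lies in $L^r((1,\infty),d\rho/\rho)$. Young's inequality on the multiplicative group gives $\|F\|_{L^q(dt/t)}\le C\|G\|_{L^N(dt/t)}$, which is (18).

Next we claim that

$$\int_{\{t<T_1+1\}}|v-m|^Ndt\,d\theta\le CD(u).\tag{19}$$

On $\{2/3<t<T_1+1\}$ this follows from (6) and the Poincaré inequality. For $t<2/3<\tau<1$, Hölder's inequality gives

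$$|v(t,\theta)-v(\tau,\theta)|^N\le|\log t|^{N-1}\int_0^1\rho^{N-1}|\partial_\rho v(\rho,\theta)|^Nd\rho.$$

Integrating in $t$, $\tau$ and $\theta$ proves the rest of (19).

Take a cutoff $\chi(t)$ equal to $1$ for $t\le T_1$ and to $0$ for $t\ge T_1+1$. Take a finite partition of unity $\{\zeta_i\}$ subordinate to charts of $\mathbb S$. Applying (18) to each $\chi\zeta_i(v-m)$, and using (6) and (19), proves the lemma. ∎

**Proposition 7.** With $T$ as in Proposition 5,

$$\int_{\{t\le T\}}E\big(\beta_N^+|f|^{N'}\big)\,dV\le C.$$

*Proof.* We sum local estimates over a covering, a device used on the hyperbolic disc in [AT].

*Step 1: reduction to a local estimate.* Fix $\delta>0$ with $4\delta\sinh(T+1)<1$. Let $\{z_j=(x_j,y_j)\}$ be a maximal subset of $\{t\le T\}$ that is $\delta/2$-separated in the hyperbolic metric. The Euclidean balls $B(z_j,\delta y_j)$ cover $\{t\le T\}$. The doubled balls have bounded overlap by volume counting, and they lie in $\{t<T+1\}$ by (1).

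For each $j$, use the coordinate $\xi=(z-z_j)/(\delta y_j)$. The two balls become $Q_1=\{|\xi|<1\}$ and $Q_2=\{|\xi|<2\}$. Uniformly in $j$, the measure $dV$ is comparable to $d\xi$ on $Q_2$. By (1), the field $P=\nabla_\xi\Phi/\Phi$ satisfies

$$c\le|P|\le C\qquad\text{on }Q_2.\tag{20}$$

In these coordinates, put

$$A=v\nabla\Phi=a\nabla\Phi+fP,\qquad B=\Phi\nabla v=\nabla f-fP.$$

By (4), $\int_{Q_2}|B|^N\le C\mu(Q_2)$.

Let $q=NN'>N$, and let $M_j=\|f\|_{W^{1,N}(Q_2)}$ in the $j$-th coordinates. Then $M_j\le C\mu(Q_2)^{1/N}+C\|f\|_{L^q(Q_2)}$. Bounded overlap, Lemma 6 and $|a-m|\le C_0$ give

$$\sum_jM_j^q\le C.\tag{21}$$

We show below that, uniformly in $j$,

$$\int_{Q_1}\exp\big(\beta_N^+|f|^{N'}\big)\,d\xi\le C.\tag{22}$$

To see that this suffices, note that $E(\lambda r)\le\lambda^Ne^r$ for $0\le\lambda\le1$ and $r\ge0$. Trudinger's inequality therefore gives

$$\int_{Q_1}E\big(\beta_N^+|f|^{N'}\big)\,d\xi\le CM_j^q$$

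whenever $M_j$ is below a fixed small threshold. Above that threshold, the same bound follows from (22). Summing and using (21) proves the proposition.

*Step 2: proof of (22) for $N\ge3$.* The estimate must be uniform in $a$, which may be arbitrarily large.

Choose $\eta\in(0,1)$ with $\beta_N^+<\eta^{1/(N-1)}\alpha_N$. There is $\Gamma>1$ such that

$$H(A,B)\ge\eta|B|^N\qquad\text{unless}\qquad|A|/\Gamma<|B|<\Gamma|A|.$$

For $|B|\ge\Gamma|A|$ this follows from homogeneity and $H(0,B)=|B|^N$. For $|A|\ge\Gamma|B|$ it follows from (4), which gives $H\ge c\,\Gamma^{N-2}|B|^N$.

By (20), $|a\nabla\Phi|$ is comparable on $Q_2$ to its value $\lambda\ge0$ at the centre. Split $Q_2$ into three sets.

- Let $S_1$ be the set where $H(A,B)\ge\eta|B|^N$. Then $\|B\mathbf 1_{S_1}\|_N^N\le1/\eta$.
- Let $S_2$ be the part of $Q_2\setminus S_1$ where $|fP|\le\frac12|a\nabla\Phi|$. There $c\lambda\le|B|\le C\lambda$, so $\lambda^N|S_2|\le C$.
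- On the remaining set, $|B|\le\Gamma|A|\le3\Gamma|fP|\le C|f|$.

Take $\zeta\in C_c^\infty(Q_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_1$. Then

$$|\nabla(\zeta f)|\le|B|\mathbf 1_{S_1}+C\lambda\mathbf 1_{S_2}+C|f|.$$

For the potential $\mathcal I$ on $Q_2$, we have $\mathcal I(\lambda\mathbf 1_{S_2})\le C\lambda|S_2|^{1/N}\le C$. We also have $\mathcal I|f|\le C\|f\|_{L^{2N}(Q_2)}\le CM_j\le C$. The standard bound $|\zeta f|\le\mathcal I|\nabla(\zeta f)|$ now gives

$$|f|\le\mathcal I(|B|\mathbf 1_{S_1})+C\qquad\text{a.e. on }Q_1.$$

By Adams' inequality,

$$\int_{Q_1}\exp\Big(\eta^{1/(N-1)}\alpha_N(|f|-C)_+^{N'}\Big)d\xi\le C.$$

This implies (22), by the choice of $\eta$.

*Step 3: proof of (22) for $N=2$.* Here $a=m(u)$ and $\beta_2^+=4\pi$. The deficit is the quadratic form $\int(|\nabla u|^2-|P|^2u^2)$, and $-\Delta\Phi=|P|^2\Phi$ on $Q_2$.

Let $\varphi\in W_0^{1,2}(Q_2)$ solve

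$$\int\nabla\varphi\cdot\nabla\zeta=\int\big(\nabla u\cdot\nabla\zeta-|P|^2u\zeta\big)\qquad\text{for all }\zeta\in W_0^{1,2}(Q_2).$$

The right side is unchanged when $u$ is replaced by $f$, so

$$-\Delta(f-\varphi)=|P|^2f\qquad\text{in }Q_2.\tag{23}$$

Extend $\varphi$ by zero to an element of $\mathcal W$. Expanding $D(u-\varphi)$ gives

$$\|\nabla\varphi\|_2^2+\varepsilon=D(u)\le1,\qquad\text{where }\ \varepsilon:=D(u-\varphi)+\int|P|^2\varphi^2.\tag{24}$$

Both terms of $\varepsilon$ are nonnegative. By (20), $\|\varphi\|_{L^2(Q_2)}\le C\sqrt\varepsilon$, and hence $|m(\varphi)|\le C\sqrt\varepsilon$. Write

$$f=\big[(u-\varphi)-m(u-\varphi)\Phi\big]+\varphi-m(\varphi)\Phi.$$

Lemma 6, applied to $u-\varphi$, shows that $\|f\|_{L^2(Q_2)}\le C\sqrt\varepsilon$. The interior $W^{2,2}$ estimate for (23) then gives $|f-\varphi|\le C\sqrt\varepsilon$ on $Q_1$. By Cauchy–Schwarz and (24),

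$$f^2\le\big(|\varphi|+C\sqrt\varepsilon\big)^2\le\frac{\varphi^2}{\|\nabla\varphi\|_2^2}+C^2\qquad\text{on }Q_1,$$

where the quotient is read as $0$ if $\varphi=0$. Moser's inequality gives (22). ∎

Since $L\ge1$, $\beta\le\beta_N^+$ and $E(r)\le e^r$, Propositions 5 and 7 prove statements (a), (b) and (c) of Theorem 1.

## 6. Sharpness

**Test functions.** Let $w(s)=s$ for $|s|\le1$, and $w(s)=\psi^{-1}(s)$ for $|s|\ge1$. For $|s|>1$ we have $(\psi(w))'=1$ and $w'/w=2/(Ns)$. By (7), $h(w,w')$ is bounded and tends to $1$ as $|s|\to\infty$.

Fix $s_0\ge0$. Put $\sigma_n=n/2$ in case (a), and $\sigma_n=0$ in cases (b) and (c). Define

$$w_n(s)=w\big(\min\{(s-s_0)_+,n\}-\sigma_n\big).$$

Then $\int_{\mathbb R}h(w_n,w_n')\,ds=n+o(n)$. For $n\ge2$, the total increase of $w_n$ is $\Lambda n^{2/N}$.

By (4), passing linearly between a constant $p$ and $0$ over an interval of length $\ell\ge1$ contributes at most $C|p|^N/\ell$ to $\int h$. We may therefore modify $w_n$ in this way on $\{s<-1\}$ and on $\{s>s_0+n+1\}$, so that it has compact support and $\int h$ increases by at most $1$. Equality in (8) gives

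$$D\big(\Phi\,w_n(\log t)\big)=\kappa n+o(n).$$

Let $u_n\in\mathcal W$ be the positive multiple of $\Phi\,w_n(\log t)$ with $D(u_n)=1$. In cases (b) and (c), $u_n\ge0$ and $u_n=0$ for $t\le e^{s_0}$.

Put $T_n=e^{s_0+n}$. The function $u_n/\Phi$ equals a constant $p_n$ on $Z$ and a constant $p_n'$ on $Y_n=\{T_n<t<T_n+1\}$. These constants satisfy

$$(p_n'-p_n)^N=\Big(\frac{\Lambda^N}{\kappa}+o(1)\Big)\log T_n.\tag{25}$$

**The exponent.** Suppose that $\alpha>\beta$ and that $J_\alpha(u_n-a_n\Phi)$ is bounded for some real numbers $a_n$. The integral over $Z$ forces $a_n-p_n$ to be bounded. By (25) and (9), uniformly on $Y_n$,

$$\frac{\alpha|u_n-a_n\Phi|^{N'}}{L^{1/(N-1)}}=\Big(\frac\alpha\beta+o(1)\Big)NT_n.\tag{26}$$

Since $V(Y_n)\ge ce^{-NT_n}$, the integral over $Y_n$ tends to infinity. This is a contradiction.

**The weight.** If $L$ is replaced by a positive continuous function that is $o(\log t)$, the left side of (26), divided by $T_n$, tends to infinity. The same contradiction follows for every $\alpha>0$.

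**The truncation.** Let $u=\Phi\,w(\log t)$, where now $w\ge0$ is the tent function of height $1$ on $[-2n,0]$. Then $D(u)\le C/n$. For every $a\in\mathbb R$,

$$\int_{\{t<1\}}|u-a\Phi|^NdV\ge c\int_{-\infty}^0|w-a|^Nds\ge cn,$$

the integrals being infinite if $a\ne0$. So the term $j=N-1$ cannot be added to $E$ in (a) or (b). This completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2

Extend $u\in W_0^{1,N}(\Omega)$ by zero and put $\tilde u(z)=u(\xi)$, where $\xi=eR_\Omega\,\mathcal M(z)$. Then $\tilde u\in\mathcal W$ vanishes on $\{t<1\}$. On $\{t\ge1\}$ we have $t=1/X_1$ and $L=1/X_2$. Conformal invariance gives $D(\tilde u)=I(u)$. Moreover, on $\{t\ge1\}$ the measure

$$d\xi=(eR_\Omega)^Ne^{-Nt}dt\,d\theta$$

is comparable to $R_\Omega^N\,dV$.

Since $e^r\le C+2E(r)$ for $r\ge0$, Theorem 1(c) bounds the supremum in (3) by $CR_\Omega^N$ for $\alpha\le\beta_N^+$.

For $\alpha>\beta_N^+$, use the functions $u_n$ of Section 6 for case (c). If $s_0$ is large, they correspond to Lipschitz functions compactly supported in $\Omega$, with $I=1$. By (26) with $a_n=0$, the integrals in (3) tend to infinity. ∎

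## References

[Ad] D. R. Adams, *A sharp inequality of J. Moser for higher order derivatives*, Ann. of Math. 128 (1988), 385–398.

[AT] Adimurthi, K. Tintarev, *On a version of Trudinger–Moser inequality with Möbius shift invariance*, arXiv:0909.0692.

[BPP1] G. di Blasio, G. Pisante, G. Psaradakis, *The optimal Leray–Trudinger inequality*, Indiana Univ. Math. J.; arXiv:2208.05430.

[BPP2] G. di Blasio, G. Pisante, G. Psaradakis, *Optimal non-homogeneous improvements of the anisotropic Hardy inequality*, arXiv:2610.33346.

[CF] A. Cianchi, A. Ferone, *Hardy inequalities with non-standard remainder terms*, Ann. Inst. H. Poincaré Anal. Non Linéaire 25 (2008), 889–906.

[DP] B. Devyver, Y. Pinchover, *Optimal $L^p$ Hardy-type inequalities*, Ann. Inst. H. Poincaré Anal. Non Linéaire 33 (2016), 93–118.

[FS] R. L. Frank, R. Seiringer, *Non-linear ground state representations and sharp Hardy inequalities*, J. Funct. Anal. 255 (2008), 3407–3430.

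[II] N. Ioku, M. Ishiwata, *A scale invariant form of a critical Hardy inequality*, Int. Math. Res. Not. (2015), 8830–8846.

[IIO] N. Ioku, M. Ishiwata, T. Ozawa, *Sharp remainder of a critical Hardy inequality*, Arch. Math. 106 (2016), 65–71.

[LY] G. Lu, Q. Yang, *A sharp Trudinger–Moser inequality on any bounded and convex planar domain*, arXiv:1512.07163.

[Mo] J. Moser, *A sharp form of an inequality by N. Trudinger*, Indiana Univ. Math. J. 20 (1971), 1077–1092.

[MT] A. Mallick, C. Tintarev, *An improved Leray–Trudinger inequality*, arXiv:1601.03194.

[Ng] V. H. Nguyen, *The sharp Hardy–Moser–Trudinger inequality in dimension $n$*, arXiv:1909.12587.

[PS] G. Psaradakis, D. Spector, *A Leray–Trudinger inequality*, J. Funct. Anal. 269 (2015), 215–228.

[Sa] V. Sahu, *Improved quantitative stability for the critical Hardy inequality*, arXiv:2608.19732.

[ST] M. Sano, F. Takahashi, *Critical Hardy inequality on the half-space via the harmonic transplantation*, arXiv:2201.01593.

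[Tr] N. S. Trudinger, *On imbeddings into Orlicz spaces and some applications*, J. Math. Mech. 17 (1967), 473–483.

[WY] G. Wang, D. Ye, *A Hardy–Moser–Trudinger inequality*, Adv. Math. 230 (2012), 294–320.
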